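\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title{Schubert varieties are not cohomologically rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth Schubert varieties in Kac--Moody flag varieties that have isomorphic integral cohomology rings and different homotopy types, answering a question of Richmond and Slofstra. We also prove that, in every irreducible finite type other than $A_n$, $B_2$, $D_4$ and $G_2$, the flag variety contains two non-homeomorphic Schubert varieties with isomorphic integral cohomology rings.
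\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be the complex Kac--Moody group of a generalized Cartan matrix, with Borel subgroup $B$ and Weyl group $W$. The \emph{Schubert variety} of $w\in W$ is
\[
X_w=\overline{BwB/B}\subset G/B .
\]
It is a projective variety of complex dimension $\ell(w)$, and it is the union of the cells $BvB/B$ with $v\le w$. We say that $G$ is of \emph{finite type} if $W$ is finite. Cohomology is integral unless other coefficients are shown, and ring isomorphisms are graded.

If a reduced word of $w$ has no repeated letter, then $X_w$ is a \emph{Bott manifold}, an iterated $\CP^1$-bundle in which each stage is the projectivization of a sum of two line bundles. Choi \cite{Choi} proved that the cohomology ring determines the diffeomorphism type of a Bott manifold with at most four stages, and Choi, Hwang and Jang \cite{CHJ} proved this for any number of stages. The statement does not extend to all toric manifolds, by recent work of Fu, Gong, Ivanov and Li \cite{FGIL}. For Schubert varieties, the other natural class in which these Bott manifolds lie, the problem was posed in \cite[Question~1.4]{RS} and recalled in \cite{LMP}.

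\begin{question}[\textbf{Cohomological rigidity problem for Schubert varieties}]\label{q:RS}
Must two smooth Schubert varieties with isomorphic cohomology rings be diffeomorphic, or at least homeomorphic?
\end{question}

The earlier results point to a positive answer. The cohomology ring even determines the isomorphism class of the variety among Ding's partition varieties (Develin, Martin and Reiner \cite{DMR}), and among toric Schubert varieties of types $A$, $D$, $E$ (Lee, Masuda and Park \cite{LMP}). Richmond and Slofstra \cite{RS} showed that two arbitrary Schubert varieties are isomorphic if some ring isomorphism matches their Schubert bases. We prove that the answer to Question~\ref{q:RS} is nevertheless negative, and that for singular Schubert varieties rigidity already fails in finite type.

\begin{thmA}[Theorem~\ref{thm:smooth}]
In every complex dimension $d\ge 7$ there are two smooth Schubert varieties of symmetrizable Kac--Moody groups that have isomorphic cohomology rings and are not homotopy equivalent. Moreover, smooth Schubert varieties of simply-laced Kac--Moody groups realize arbitrarily many homotopy types with one cohomology ring.
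\end{thmA}

\begin{thmB}[Theorem~\ref{thm:finite}]
Let $G$ be a simple algebraic group whose type is not $A_n$, $B_2=C_2$, $D_4$ or $G_2$. Then $G/B$ contains two Schubert varieties that have isomorphic cohomology rings and are not homeomorphic. If $G$ is not of type $C_n$, they can be chosen homotopy equivalent.
\end{thmB}

The two theorems have different causes. The varieties in Theorem~A are flag Bott manifolds of types $C$ and $D$ in the sense of \cite{KKLS}. We separate them by a torsion class in quaternionic or real $K$-theory, which in the quaternionic case is a version of the invariant of Atiyah and Rees \cite{AR}. Theorem~B comes from Springer theory. Its varieties are Hessenberg varieties of a highest root vector (see \cite{Tym,AC}), attached to two parabolic subalgebras with conjugate Levi factors. The additive isomorphism of their rational cohomology can be read off from Borho and MacPherson \cite{BM}. We construct a homotopy equivalence by adapting the topological constructions of the Springer action due to Kazhdan and Lusztig \cite{KL} and Rossmann \cite{Ros}.

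The groups in Theorem~A are of infinite type, and the varieties in Theorem~B are singular. We do not decide the case of smooth Schubert varieties of finite type.

\section{Flag bundles and their cohomology rings}\label{sec:bundles}
In this section and the next, $(K,k)$ is either $(Sp(n),3)$ with $n\ge2$ or $(SO(2n),5)$ with $n\ge 6$. Let $T\subset K$ be the standard maximal torus, with characters $x_1,\dots,x_n$. The simple roots are the $x_i-x_{i+1}$, together with $2x_n$ for $Sp(n)$ and $x_{n-1}+x_n$ for $SO(2n)$.

Put $Y=(\CP^1)^k$, so that $H^\ast(Y)=\Z[t_1,\dots,t_k]/\langle t_1^2,\dots,t_k^2\rangle$. An integer $n\times k$ matrix $M=(m_{ij})$ gives classes
\[
m_i=\sum_{j} m_{ij}t_j\in H^2(Y),\qquad p_r(M)=\sum_i m_i^r\in H^{2r}(Y).
\]
Take the principal $T$-bundle over $Y$ with Chern classes $m_1,\dots,m_n$, extend it to a principal $K$-bundle $P$, and set
\[
\pi\colon X(M)=P/T\longrightarrow Y .
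\]
The original $T$-bundle defines a section $\sigma\colon Y\to X(M)$. We also write $x_1,\dots,x_n$ for the Chern classes of the $T$-bundle $P\to X(M)$, so that $\sigma^\ast x_i=m_i$, and we suppress $\pi^\ast$.

Let $L_\xi$ be the complex line bundle with first Chern class $\xi$. For a complex vector bundle $V$, let $c(V)$ be its quaternionification if $K=Sp(n)$, and its underlying real bundle if $K=SO(2n)$. The bundle associated with $P$ and the standard representation of $K$, pulled back to $X(M)$, can be described through either reduction to $T$. This gives an isomorphism of quaternionic or real bundles
\begin{equation}\label{eq:taut}
c(L_{x_1}\oplus\dots\oplus L_{x_n})\cong c(L_{m_1}\oplus\dots\oplus L_{m_n})\quad\text{over }X(M).
\end{equation}

We regard the columns $\mu_1,\dots,\mu_k$ of $M$ as cocharacters of $T$. We call $M$ \emph{dominant} if $\langle\alpha,\mu_j\rangle\ge0$ for all $j$ and all simple roots $\alpha$.

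\begin{lemma}\label{lem:schubert}
If $M$ is dominant, then $X(M)$ is diffeomorphic to a smooth Schubert variety of a symmetrizable Kac--Moody group. This group can be taken simply-laced if $K=SO(2n)$ and all the $\langle\alpha,\mu_j\rangle$ lie in $\{0,1\}$.
\end{lemma}
\begin{proof}
Let $J$ be the set of simple roots of $K$, with the inner product for which the $x_i$ are orthonormal. Adjoin new simple roots $\beta_1,\dots,\beta_k$ with
\[
(\beta_i,\beta_j)=2\delta_{ij},\qquad (\beta_j,\alpha)=-\langle\alpha,\mu_j\rangle\quad(\alpha\in J).
\]
All the resulting Cartan numbers are integers, because $\langle 2x_n,\mu_j\rangle$ is even. So we obtain a symmetrizable generalized Cartan matrix, which is simply-laced in the stated case.

Let $G$ be its group (see \cite{Kum}), let $r_j$ be the reflection in $\beta_j$, and put $w=r_1\cdots r_kw_J$, where $w_J$ is the longest element of $W_J$. Since $w$ is maximal in $wW_J$, the variety $X_w$ is the full preimage of the Schubert variety of $r_1\cdots r_k$ in $G/P_J$. The $\beta_j$ are orthogonal, so the latter is the orbit $(\CP^1)^k$ of the base point under $SU(2)^k$. Hence $X_w$ is smooth, and
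\[
X_w=SU(2)^k\times_{(S^1)^k}P_J/B,\qquad P_J/B=K/T .
\]
The $j$th circle acts by the coroot $\beta_j^\vee$. As $\langle\alpha,\beta_j^\vee\rangle=-\langle\alpha,\mu_j\rangle$ for $\alpha\in J$, it acts on $K/T$ as the cocharacter $-\mu_j$. With suitable signs for the generators $t_j$, this bundle is $X(M)$.
\end{proof}

By the Leray--Hirsch theorem and \cite{Bor}, the ring $H^\ast(X(M))$ is torsion free, and
\begin{equation}\label{eq:ring}
H^\ast(X(M);\Q)=H^\ast(Y;\Q)[x_1,\dots,x_n]\big/\big\langle h(x)-h(m)\big\rangle,
\end{equation}
where $h$ runs over the polynomials invariant under the Weyl group of $K$. These are generated by the even power sums, together with $x_1\cdots x_n$ if $K=SO(2n)$.

We also need integral generators. The ring $H^\ast(Sp(n)/T)$ is generated by the $x_i$. The ring $H^\ast(SO(2n)/T)$ is generated by the $x_i$ and the halves $\frac12e_i(x)$ of the elementary symmetric polynomials (see \cite{MT}). For $K=SO(2n)$, taking Stiefel--Whitney classes in \eqref{eq:taut} shows that $e_i(x)-e_i(m)$ is divisible by $2$. Therefore $H^\ast(X(M))$ is the subring of \eqref{eq:ring} generated by the $t_j$ and the $x_i$, together with the classes $\frac12(e_i(x)-e_i(m))$ if $K=SO(2n)$.

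\begin{proposition}\label{prop:ring}
Suppose that $K=Sp(n)$ and $p_2(M)=p_2(M')$, or that $K=SO(2n)$ and $p_r(M)=p_r(M')$ for $1\le r\le4$. Then $H^\ast(X(M))\cong H^\ast(X(M'))$.
\end{proposition}
\begin{proof}
Polynomials of degree greater than $k$ vanish in $H^\ast(Y)$. So the hypothesis makes the two presentations \eqref{eq:ring} identical, and this settles the case of $Sp(n)$.

For $SO(2n)$ we must also check that $e_i(m)\equiv e_i(m')\pmod 2$. Newton's identities give equality for $i\le4$, and they give $e_5(m)-e_5(m')=\frac15(p_5(M)-p_5(M'))$. This is even, because $\xi^5$ is divisible by $5!$ for every $\xi\in H^2(Y)$. For $i>5$ both classes vanish.
\end{proof}

Next we describe all ring isomorphisms. We do so for products
\begin{equation}\label{eq:prod}
Z=X(M_1)\times\dots\times X(M_l)\times(\CP^1)^h,\qquad Z'=X(M'_1)\times\dots\times X(M'_l)\times(\CP^1)^h,
\end{equation}
where $K$ is the same in all factors and \emph{any two columns of each matrix have non-zero inner product}. The generators of the $a$th factor are written $t_{a,j}$, $x_{a,i}$ for $Z$ and $t'_{a,j}$, $x'_{a,i}$ for $Z'$.

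\begin{lemma}\label{lem:iso}
Let $\varphi\colon H^\ast(Z')\to H^\ast(Z)$ be a ring isomorphism. After the factors $X(M_a')$ are renumbered, $\varphi$ maps $\{\pm t'_{a,j}\}_j$ onto $\{\pm t_{a,j}\}_j$ and $\{\pm x'_{a,i}\}_i$ onto $\{\pm x_{a,i}\}_i$ for every $a$.
\end{lemma}
\begin{proof}
Write $H^2(Z;\Q)=U\oplus V_1\oplus\dots\oplus V_l$. Here $U$ is spanned by the $t_{a,j}$ and the generators of $H^2((\CP^1)^h)$, all of which we call \emph{base classes}, and $V_a$ is spanned by the $x_{a,i}$. Put $q_a=\sum_i x_{a,i}^2$, and use primes for $Z'$. By \eqref{eq:ring}, the quadratic relations are spanned by the squares of the base classes and the forms $q_a-p_2(M_a)$.

Suppose that $\xi\in H^2(Z;\Q)$ has square zero. Modulo $U$, the quadratic form $\xi^2$ is then a combination of the $q_a$, each of which has rank $n\ge2$. So $\xi\in U$, and therefore $\xi$ is a multiple of a single base class. It follows that $\varphi$ permutes the base classes up to sign.

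The map induced by $\varphi$ modulo $U'$ and $U$ carries the span of the $q_a'$ to the span of the $q_a$. The non-zero forms of least rank in this span are the multiples of the individual $q_a$. After renumbering, the induced map therefore restricts to similarities $V_a'\to V_a$. The image of integral cohomology in $V_a$ is $\Z^n$ for $Sp(n)$, and $\Z^n+\Z(\frac12,\dots,\frac12)$ for $SO(2n)$. In both cases its shortest non-zero vectors are the $\pm x_{a,i}$. Hence
\[
\varphi(x'_{a,i})=\pm x_{a,\nu(i)}+\tau_i
\]
for some permutation $\nu$ and some $\tau_i\in U$.

The form $\varphi(q_a'-p_2(M_a'))$ is a relation, and its component in $V_a\otimes U$ is $2\sum_i\pm x_{a,\nu(i)}\tau_i$. No relation has such a component, so all the $\tau_i$ vanish. Consequently $\varphi(p_2(M_a'))=p_2(M_a)$ in $H^4(Z)$. By our assumption on the columns, the base classes that occur in $p_2(M_a)$ are exactly $t_{a,1},\dots,t_{a,k}$, and likewise for $M_a'$. This proves the lemma.
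\end{proof}

\section{Homotopy types of smooth Schubert varieties}
The invariant that the cohomology ring misses is
\[
\ve(M)=\sum_{i=1}^n\ \prod_{j=1}^k m_{ij}\ \in\Z/2 .
\]
It does not change when rows or columns of $M$ are permuted or multiplied by $-1$.

\begin{lemma}\label{lem:KO}
If $c(\bigoplus_i L_{m_i})\cong c(\bigoplus_i L_{m_i'})$ over $Y$, then $\ve(M)=\ve(M')$.
\end{lemma}
\begin{proof}
For a reduced cohomology theory $\widetilde h$, there is a splitting
\[
\widetilde h(Y)=\bigoplus_{\emptyset\ne I\subset\{1,\dots,k\}}\widetilde h(S^{2|I|}),
\]
natural in $\widetilde h$. In complex $K$-theory put $\eta_j=L_{t_j}-1$. Then $\eta_j^2=0$ and $L_{m_i}=\prod_j(1+m_{ij}\eta_j)$. So the component of $\sum_i(L_{m_i}-1)$ in the top summand $\widetilde K(S^{2k})=\Z$ is $\sum_i\prod_j m_{ij}$ times a generator.

On this summand, $c$ is the map $\pi_5(U)\to\pi_5(Sp)=\Z/2$ if $k=3$, and the map $\pi_9(U)\to\pi_9(O)=\Z/2$ if $k=5$. Both maps are onto, since Bott periodicity gives $\pi_5(Sp/U)=\pi_6(Sp)=0$ and $\pi_9(O/U)=\pi_{10}(O)=0$. Thus $\ve(M)$ is the top component of the reduced class of $c(\bigoplus_iL_{m_i})$.
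\end{proof}

\begin{proposition}\label{prop:htpy}
If the manifolds $Z$ and $Z'$ in \eqref{eq:prod} are homotopy equivalent, then $\ve(M_a)=\ve(M_a')$ for all $a$ after renumbering.
\end{proposition}
\begin{proof}
Let $f\colon Z\to Z'$ be a homotopy equivalence, and renumber as in Lemma~\ref{lem:iso} for $\varphi=f^\ast$. Fix $a$ and consider the composite
\[
g\colon Y\xrightarrow{\ \sigma\ }X(M_a)\hookrightarrow Z\xrightarrow{\ f\ }Z'\longrightarrow X(M_a').
\]
Pull back the isomorphism \eqref{eq:taut} for $M_a'$ along $g$. By Lemma~\ref{lem:iso}, the left side becomes the bundle of a matrix obtained from $M_a$ by a signed permutation of rows. The right side becomes the bundle of a matrix obtained from $M_a'$ by a signed permutation of columns. Lemma~\ref{lem:KO} now gives $\ve(M_a)=\ve(M_a')$.
\end{proof}

\begin{theorem}\label{thm:smooth}
\begin{enumerate}
\item For every $d\ge7$, there are two smooth Schubert varieties of complex dimension $d$, belonging to symmetrizable Kac--Moody groups, that have isomorphic cohomology rings and are not homotopy equivalent.
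\item For every $l\ge 1$, there are $l+1$ smooth Schubert varieties of simply-laced Kac--Moody groups that have isomorphic cohomology rings and pairwise distinct homotopy types.
\end{enumerate}
\end{theorem}
\begin{proof}
A product of Schubert varieties is a Schubert variety for the block sum of the Cartan matrices. We use this in both parts.

(1) Take $K=Sp(2)$ and
\[
M=\begin{pmatrix}9&5&3\\1&1&0\end{pmatrix},\qquad M'=\begin{pmatrix}7&4&3\\6&3&1\end{pmatrix}.
\]
Both matrices are dominant, so $X(M)$ and $X(M')$ are smooth Schubert varieties of complex dimension $3+4=7$ by Lemma~\ref{lem:schubert}. We have
\[
p_2(M)=2(46\,t_1t_2+27\,t_1t_3+15\,t_2t_3)=p_2(M'),
\]
so their cohomology rings are isomorphic by Proposition~\ref{prop:ring}. On the other hand, $\ve(M)$ is the class of $135$ and $\ve(M')$ is the class of $84+18$. By Proposition~\ref{prop:htpy}, $X(M)\times(\CP^1)^{d-7}$ and $X(M')\times(\CP^1)^{d-7}$ are not homotopy equivalent.

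(2) We use $K=SO(2n)$. For $1\le j\le5$, let $v_j\in\Z^5$ be the sum of $(2^j,\dots,2^j)$ and the $j$th unit vector. For $S\subset\{1,\dots,5\}$ put $v_S=\sum_{j\in S}v_j$. Every coordinate of $v_j-(v_1+\dots+v_{j-1})$ is positive, so the $32$ vectors $v_S$ are totally ordered coordinatewise. Hence there is a lattice path $\Gamma$ that starts at $0$, has steps in $\{0,1\}^5$, and visits every $v_S$.

Let the rows of $M$ be the points of $\Gamma$, one further zero vector, and further copies of the sixteen $v_S$ with $|S|$ even. List them in decreasing order. Define $M'$ in the same way, using the sixteen $v_S$ with $|S|$ odd. In both matrices consecutive rows differ by an element of $\{0,1\}^5$, and the last two rows vanish. So all the numbers $\langle\alpha,\mu_j\rangle$ lie in $\{0,1\}$, and Lemma~\ref{lem:schubert} applies with simply-laced groups. Any two columns have positive inner product.

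For a polynomial $F$ of degree at most $4$, the fifth finite difference $\sum_S(-1)^{|S|}F(v_S)$ vanishes. Hence $p_r(M)=p_r(M')$ for $r\le4$, and the rings are isomorphic by Proposition~\ref{prop:ring}. Modulo $2$, the vector $v_S$ is the indicator vector of $S$. So the product of its coordinates is odd only for $S=\{1,\dots,5\}$, and $\ve(M)\ne\ve(M')$. By Proposition~\ref{prop:htpy}, the products $X(M)^a\times X(M')^{l-a}$ with $0\le a\le l$ have distinct homotopy types.
\end{proof}

\begin{example}
The two sevenfolds in part (1) are the Schubert varieties of $w=s_1s_2s_3s_4s_5s_4s_5$ for the Cartan matrices $(\langle\alpha_j,\alpha_i^\vee\rangle)_{i,j}$ given by
\[
\begin{pmatrix}2&0&0&-8&-2\\0&2&0&-4&-2\\0&0&2&-3&0\\-8&-4&-3&2&-2\\-1&-1&0&-1&2\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}2&0&0&-1&-12\\0&2&0&-1&-6\\0&0&2&-2&-2\\-1&-1&-2&2&-2\\-6&-3&-1&-1&2\end{pmatrix}.
\]
\end{example}

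\section{Homeomorphism types of Schubert varieties of finite type}
From now on $G$ is a simple algebraic group with Lie algebra $\fg$, root system $\Phi$ and highest root $\theta$. We fix a root vector $E\ne0$ for $\theta$. Let $G_c$ be a compact form of $G$ such that $T_c=G_c\cap B$ is a maximal torus of $G_c$, so that $G/B=G_c/T_c$.

A set $J$ of simple roots determines a root subsystem $\Phi_J$ and a standard parabolic subalgebra $\fp_J=\fl_J\oplus\fu_J$, with Levi factor $\fl_J$ and nilradical $\fu_J$. Put
\[
Y_J=\{gB\in G/B\mid \Ad(g^{-1})E\in\fp_J\}.
\]
This set is closed, and $B$ preserves the line spanned by $E$. Hence $Y_J$ is a union of Schubert varieties, and
\begin{equation}\label{eq:cells}
BvB/B\subset Y_J\iff v^{-1}\theta\in\Phi^+\cup\Phi_J .
\end{equation}
In particular $Y_J$ is a subcomplex of the Bruhat cell structure. So it is simply connected, and the restriction $H^\ast(G/B)\to H^\ast(Y_J)$ is onto. We call the kernel $I_J$.

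For $u\in W$ with representative $\dot u\in G_c$, let $\rho_u$ be the diffeomorphism $gT_c\mapsto g\dot u^{-1}T_c$ of $G_c/T_c$.

\begin{proposition}\label{prop:springer}
If $u\Phi_J=\Phi_{J'}$, then $\rho_u^\ast(I_{J'})=I_J$, and $Y_J$ is homotopy equivalent to $Y_{J'}$.
\end{proposition}
\begin{proof}
Choose $\lambda$ in the center of $\fl_J$ with $\alpha(\lambda)\ne0$ for all roots $\alpha\notin\Phi_J$. For $g\in G_c$ with $gB\in Y_J$, write
\[
\Ad(g^{-1})E=y+z,\qquad y\in\fl_J,\quad z\in\fu_J .
\]
Since $E$ is nilpotent, so is $y$. As $y$ commutes with $\lambda$, the operator $\ad(\lambda+y)$ is invertible on $\fu_J$.

We claim that there is a unique $\xi=\xi(g)\in\fu_J$ with
\begin{equation}\label{eq:conj}
\Ad(\exp\xi)(\lambda+y)=\lambda+y+z,
\end{equation}
and that $\xi$ depends continuously on $g$. Grade $\fu_J=\bigoplus_{j\ge1}\fu_j$ by the sum of the coefficients of the simple roots outside $J$. Each $\fu_j$ is $\fl_J$-stable. The component of \eqref{eq:conj} in degree $j$ prescribes $[\xi_j,\lambda+y]$ as a polynomial in $y$, $z$ and $\xi_1,\dots,\xi_{j-1}$. The claim follows by induction on $j$.

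By uniqueness, $\xi(gt)=\Ad(t^{-1})\xi(g)$ for $t\in T_c$. Therefore the maps
\[
F_s\colon Y_J\to G/B,\qquad F_s(gT_c)=g\exp(s\xi(g))\,\dot u^{-1}B\qquad(0\le s\le1)
\]
are well defined. They form a homotopy from $F_0=\rho_u|_{Y_J}$ to $F_1$.

We show that $F_1$ takes values close to $Y_{J'}$ when $\lambda$ is small. Fix a $G_c$-invariant norm on $\fg$. For $g'\in G_c$, let $\delta(g'T_c)$ be the distance from $\Ad(g'^{-1})E$ to $\fp_{J'}$. This is a continuous function on $G/B$ with zero set $Y_{J'}$. Write $g\exp(\xi)\dot u^{-1}=g'b$ with $g'\in G_c$ and $b\in B$. By \eqref{eq:conj},
\[
\Ad\big((g'b)^{-1}\big)\big(E+\Ad(g)\lambda\big)=\Ad(\dot u)(\lambda+y)\in\fl_{J'}.
\]
As $B$ normalizes $\fp_{J'}$, we get $\Ad(g'^{-1})(E+\Ad(g)\lambda)\in\fp_{J'}$. Hence $\delta\circ F_1\le\|\lambda\|$.

The subvariety $Y_{J'}$ is a deformation retract of a neighborhood $N$. By compactness of $G/B$, we have $F_1(Y_J)\subset N$ once $\lambda$ is small enough. Composing $F_1$ with the retraction gives a map $f\colon Y_J\to Y_{J'}$ that is homotopic in $G/B$ to $\rho_u|_{Y_J}$. It follows that $\rho_u^\ast(I_{J'})\subset I_J$, and that $f^\ast$ is the map induced by $\rho_u^\ast$ on the quotients.

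The same argument for $u^{-1}$ gives the opposite inclusion. So $f^\ast$ is an isomorphism. Both spaces are simply connected finite complexes, and $f$ is a homotopy equivalence by Whitehead's theorem.
\end{proof}

In general $Y_J$ is reducible. The following criterion suffices for us.

\begin{lemma}\label{lem:irred}
Let $J$ be a non-empty connected set of long simple roots. Suppose that every long simple root lies in $J$ or is adjacent to an element of $J$. Then $Y_J=X_w$, where $w$ is the longest element such that $w^{-1}\theta$ is the lowest root of $\Phi_J$.
\end{lemma}
\begin{proof}
Let $v$ be maximal in the Bruhat order among the elements satisfying \eqref{eq:cells}, and put $\gamma=v^{-1}\theta$. Let $\beta$ be a positive root with $(\gamma,\beta)>0$. Then $(\theta,v\beta)>0$, so $v\beta$ is positive and $vs_\beta>v$. Since $(vs_\beta)^{-1}\theta=s_\beta\gamma$, maximality forces $s_\beta\gamma\notin\Phi^+\cup\Phi_J$. This excludes each of the following cases.
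\begin{itemize}
\item $\gamma$ is positive and not simple. Take a simple $\beta$ with $(\gamma,\beta)>0$; then $s_\beta\gamma$ is positive.
\item $\gamma$ is simple and not in $J$. Take $\alpha\in J$ adjacent to $\gamma$ and $\beta=\gamma+\alpha$; then $s_\beta\gamma=-\alpha$.
\item $\gamma$ lies in $\Phi_J$ and is not its lowest root. Take $\beta\in J$ with $(\gamma,\beta)>0$; then $s_\beta\gamma\in\Phi_J$.
\end{itemize}
So $\gamma$ is the lowest root of $\Phi_J$. The elements $v$ with a given value of $v^{-1}\theta$ form a coset of the stabilizer $W_\theta$, which is a standard parabolic subgroup. Such a coset has a unique maximal element.
\end{proof}

To tell homotopy equivalent varieties apart, we use their singularities. Let $\Sigma(X_w)$ be the set of points of $X_w$ having no neighborhood that is a rational homology manifold. It is a closed subvariety, and its dimension is a homeomorphism invariant of $X_w$. For $v\le w$, let $m(v)$ be the number of positive roots $\beta$ with $vs_\beta\not\le w$. Note that $m(w)=|\Phi^+|-\ell(w)$.

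\begin{theorem}[Carrell--Peterson \cite{Car}]\label{thm:CP}
The set $\Sigma(X_w)$ is the union of the $X_v$ with $v\le w$ and $m(v)\ne m(w)$.
\end{theorem}

\begin{theorem}\label{thm:finite}
Let $G$ be of type $B_n$ or $C_n$ with $n\ge3$, of type $D_n$ with $n\ge5$, or of type $E_6$, $E_7$, $E_8$ or $F_4$. Then $G/B$ contains two Schubert varieties that have isomorphic cohomology rings and are not homeomorphic. Except possibly in type $C_n$, they can be chosen homotopy equivalent.
\end{theorem}
\begin{proof}
\textbf{CASE 1: types $B_n$ and $D_n$.} Put $b=1$ in type $B_n$ and $b=0$ in type $D_n$. The long roots are the $\pm x_i\pm x_j$ with $i\ne j$, and $\theta=x_1+x_2$. With $\alpha_i=x_i-x_{i+1}$, set
\[
J=\{\alpha_1,\dots,\alpha_{n-2}\},\qquad J'=\{\alpha_2,\dots,\alpha_{n-1}\}.
\]
Both sets satisfy the hypothesis of Lemma~\ref{lem:irred}, so $Y_J=X_w$ and $Y_{J'}=X_{w'}$ for some $w,w'\in W$. The cyclic permutation $u$ of the coordinates carries $J$ to $J'$. By Proposition~\ref{prop:springer}, $X_w$ and $X_{w'}$ are homotopy equivalent.

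We now compute $\Sigma(X_w)$ and $\Sigma(X_{w'})$. By \eqref{eq:cells}, the number $m(v)$ depends only on $\gamma=v^{-1}\theta$. It counts the reflections that send $\gamma$ to a \emph{forbidden} root, meaning one outside $\Phi^+\cup\Phi_J$, respectively $\Phi^+\cup\Phi_{J'}$. The forbidden long roots are
\[
-x_i-x_j\ \text{ and }\ x_n-x_i\quad\text{for }J,\qquad\qquad -x_i-x_j\ \text{ and }\ x_j-x_1\quad\text{for }J'.
\]
A reflection that moves $\gamma=\pm x_i\pm x_j$ does one of three things. It replaces one of the two terms by $\pm x_r$ with $r\ne i,j$; or it sends $\gamma$ to $-\gamma$; or, only in type $B_n$, it changes the sign of one term. Each of these images comes from exactly one reflection.

The table lists all the allowed long roots $\gamma$ with their forbidden images. The index $r$ runs over the $n-2$ values not occurring in $\gamma$, and a bracketed root appears only in type $B_n$.
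\[
\begin{array}{c|l|l|c}
 &\quad\gamma&\text{forbidden images}&m\\ \hline
J& x_i-x_j\quad(i,j<n)&-x_r-x_j,\ \ x_n-x_j,\ \ [-x_i-x_j]&n-1+b\\
 & x_i-x_n&-x_r-x_n,\ \ -\gamma,\ \ [-x_i-x_n]&n-1+b\\
 & x_i+x_n&x_n-x_r,\ \ -\gamma,\ \ [x_n-x_i]&n-1+b\\
 & x_i+x_j\quad(i,j<n)&-\gamma&1\\ \hline
J'& x_i-x_j\quad(i,j>1)&-x_r-x_j,\ \ x_i-x_1,\ \ [-x_i-x_j]&n-1+b\\
 & x_1-x_j&-x_r-x_j,\ \ -\gamma,\ \ [-x_1-x_j]&n-1+b\\
 & x_1+x_j&-\gamma,\ \ [x_j-x_1]&1+b\\
 & x_i+x_j\quad(i,j>1)&x_i-x_1,\ \ x_j-x_1,\ \ -\gamma&3
\end{array}
\]
The first row of each half contains the lowest root of $\Phi_J$ or $\Phi_{J'}$. Hence $m(w)=m(w')=n-1+b$.

Let $N_0$ be the number of positive roots orthogonal to $\theta$. The longest $v$ with $v^{-1}\theta=\gamma$ has length $N_0+\#\{\beta\in\Phi^+\mid(\gamma,\beta)<0\}$. For $\gamma=x_i+x_j$ with $i<j$, this equals $N_0+i+j-3$. Theorem~\ref{thm:CP} and the table now give
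\[
\dim_{\mathbb C}\Sigma(X_w)=N_0+2n-6,
\]
attained at $\gamma=x_{n-2}+x_{n-1}$.

Under our assumptions, $n-1+b=3$ holds only in type $B_3$. Outside this type, the root $x_{n-1}+x_n$ contributes to $\Sigma(X_{w'})$, which therefore has dimension $N_0+2n-4$. In type $B_3$, only $x_1+x_2$ and $x_1+x_3$ contribute, and the dimension is $N_0+1$, whereas $\Sigma(X_w)$ has dimension $N_0$. In all cases the two dimensions differ, so $X_w$ and $X_{w'}$ are not homeomorphic.

\textbf{CASE 2: type $C_n$.} The Weyl group is that of $B_n$, and we take the same elements $w$, $w'$ and $u$. The criterion in Theorem~\ref{thm:CP} involves only the Coxeter group. So the two Schubert varieties are again not homeomorphic.

In both types, $H^\ast(G/B;\Q)$ is the coinvariant algebra of the reflection representation of $W$, and $\rho_u^\ast$ acts on it in the same way. By \cite{BGG}, the kernel of the restriction to $X_w$ consists of the classes $h$ such that the divided difference $\partial_vh$ has zero constant term for all $v\le w$. The operators $\partial_v$ of types $B_n$ and $C_n$ differ by non-zero scalars, so this kernel is the same in the two types. By Case~1, $\rho_u^\ast$ therefore matches the rational kernels for $w'$ and $w$ in type $C_n$ as well.

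The map $\rho_u^\ast$ is an automorphism of the integral cohomology of $G/B$, and the cohomology of a Schubert variety is a torsion-free quotient of that ring. Hence $\rho_u^\ast$ also matches the integral kernels, and $H^\ast(X_{w'})\cong H^\ast(X_w)$.

\textbf{CASE 3: types $E_6$, $E_7$, $E_8$ and $F_4$.} Each of these Dynkin diagrams has a subdiagram of type $D_5$ or $B_3$. The Schubert varieties of the corresponding Levi subgroup are Schubert varieties of $G$, so Case~1 applies.
\end{proof}

\begin{example}
The smallest pair from this construction lies in the flag variety of $SO(7,\mathbb C)$. Let $s_1$, $s_2$, $s_3$ be the reflections in $x_1-x_2$, $x_2-x_3$, $x_3$. Then
\[
w=s_1s_3s_2s_3s_2s_1,\qquad w'=s_1s_3s_2s_3s_1s_2 .
\]
The sixfolds $X_w$ and $X_{w'}$ are homotopy equivalent, and their even Betti numbers are the coefficients of $(1+q)^2(1+q+2q^2+2q^3+q^4)$. The locus $\Sigma$ is a surface in $X_w$ and a threefold in $X_{w'}$.
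\end{example}

Theorem~\ref{thm:smooth} uses Cartan matrices of infinite type, and Theorem~\ref{thm:finite} uses singularities. The following special case of Question~\ref{q:RS} is reached by neither construction.

\begin{problem}
Are smooth Schubert varieties of finite type determined up to diffeomorphism by their cohomology rings?
\end{problem}

\end{document}
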